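\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Connective $K$-theory and matricial stability]{Connective $K$-theory and Matricial Stability of Commutative $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Connective $K$-theory, $KK$-theory, almost commuting matrices, matricial semiprojectivity, cohomological dimension.}
\subjclass[2020]{Primary 46L80; Secondary 46L05, 19L41, 55M10.}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:finite}}
\newtheorem*{introC}{Theorem \ref{thm:infinite}}
\theoremstyle{remark}
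\newtheorem{remk}[equation]{Remark}
\newtheorem{exmp}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cube}{\mathbf I}
\newcommand{\ult}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\newcommand{\Kb}{\overline K{}^0}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{abstract}
We determine all compact metrizable spaces $X$ for which approximate matrix representations of $C(X)$ are close to representations, which answers a question of Voiculescu. The only obstruction is the difference between the connective and the periodic $K$-homology of the closed subsets of $X$. There are spaces with this property of dimension three and of infinite dimension. The former contradict the published classification in the finite dimensional case, which we correct.
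\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we use connective $K$-theory to decide for which compact metrizable spaces $X$ every unital $*$-homomorphism
\[
C(X)\longrightarrow \prod_k M_{N_k}\Big/\bigoplus_k M_{N_k}
\]
lifts to $\prod_k M_{N_k}$. We call such a space \emph{matricially stable}; one also says that $C(X)$ is matricially semiprojective. For $X\subset\R^n$ this means that $n$ Hermitian matrices which almost commute, and almost satisfy the relations defining $X$, are close in operator norm to matrices which do so exactly, uniformly in their size.

By the work of Segal~\cite{Seg77}, developed further by D\u ad\u arlat--N\'emethi~\cite{DN90}, exactly commuting operators give a model of connective $K$-theory. Operators which commute only modulo compact operators, or only asymptotically~\cite{DL94}, give periodic $K$-theory. Kubota~\cite[Section 5]{Kub14} turned this difference into a complete obstruction for one lifting problem: a family of Dirac operators with a decomposed symbol comes from commuting Fredholm tuples exactly when its index comes from connective $K$-theory. Our starting point is to ask whether the same principle governs almost commuting matrices.

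The question of which spaces are matricially stable goes back to Voiculescu~\cite{Voi83}. The square $[0,1]^2$ is the case of Halmos' problem, solved affirmatively by Lin~\cite{Lin97} (see also Friis--R\o rdam~\cite{FR96}). The torus, the $2$-sphere and the cube $[0,1]^3$ are not matricially stable, by Voiculescu~\cite{Voi81,Voi83} and Davidson~\cite{Dav85}. Positive results in dimension at most two are due to Loring~\cite{Lor89}, Eilers--Loring--Pedersen~\cite{ELP98} and Gong--Lin~\cite{GL98}. The closest earlier work is that of Enders--Shulman~\cite{ES23}. Their main theorem states that a finite dimensional $X$ is matricially stable if and only if $\dim X\le 2$ and $H^2(X;\Q)=0$, and they ask whether finite dimensionality can be dropped from the hypothesis.

We answer Voiculescu's question with no assumption on $X$. Write $\Kb(A)$ for the kernel of the rank map $K^0(A)\to H^0(A;\Z)$, and $k_0$ for connective $K$-homology.

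\begin{introA}
For a compact subset $X$ of the Hilbert cube the following are equivalent.
\begin{enumerate}
\item $X$ is matricially stable.
\item For every closed $A\subset X$, the group $\Kb(A)$ is torsion and $K^1(A)$ is torsion-free.
\item For every closed $A\subset X$, each prism neighborhood $W$ of $A$ contains a prism neighborhood $W'$ such that the image of $K_0(W')\to K_0(W)$ lies in the image of $k_0(W)\to K_0(W)$.
\end{enumerate}
\end{introA}

Here a prism is the product of a compact polyhedron with the remaining coordinates of the cube. The main input to the proof is D\u ad\u arlat's stable uniqueness theorem~\cite{Dad95}; Lin's theorem is not used. Stable uniqueness corrects an approximate representation after an auxiliary representation has been added. The idea of finding this auxiliary summand inside the given map is familiar from the work of Lin and Gong--Lin~\cite{GL98}. The difficulty here is that different parts of $X$ can carry numbers of eigenvalues of completely different orders of magnitude. We treat these orders one at a time along a chain of closed subsets, and obtain an auxiliary summand whose size is controlled locally on $X$.

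In finite dimensions the criterion can be expressed by ordinary cohomology and the rational cohomological dimension $\dim_\Q$.

\begin{introB}
For a finite dimensional compact metrizable space $X$ the following are equivalent.
\begin{enumerate}
\item $X$ is matricially stable.
\item $H^2(A;\Q)=0$ and $H^2(A;\Q/\Z)=0$ for every closed $A\subset X$.
\item $\dim X\le 3$, $\dim_\Q X\le 2$, $H^2(X;\Q)=0$ and $H^3(X;\Z)=0$.
\end{enumerate}
\end{introB}

This agrees with \cite{ES23} for polyhedra and for spaces of dimension at most two, but not in general. The product of a Pontryagin surface with an interval has dimension three and is matricially stable (Example~\ref{ex:pont}). Thus the necessity of $\dim X\le2$ asserted in \cite{ES23} is false. We locate the error in Remark~\ref{rem:ES}.

Finally we show that, without finite dimensionality, there is no bound on the dimension at all.

\begin{introC}
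There is an infinite dimensional compact metrizable space which is matricially stable.
\end{introC}

The construction follows the method of Dranishnikov~\cite{Dra88}, Dydak--Walsh~\cite{DW93} and Levin~\cite{Lev01} for producing infinite dimensional spaces of finite cohomological dimension. Like the last two, it rests on Miller's proof of the Sullivan conjecture~\cite{Mil84}.

Section~\ref{sec:K} collects what we need about $K$-homology. Section~\ref{sec:main} contains the proof of the main theorem, and Section~\ref{sec:app} its applications to spaces of finite and of infinite dimension.

\medskip
\noindent{\bf Conventions.}
A compactum is a compact metrizable space. We write $\dim$ for the covering dimension, $H^*$ for \v Cech cohomology and $\Tor$ for the torsion subgroup.

A \emph{matrix representation} of $C(X)$ is a unital $*$-homomorphism to some $M_N$, $N\ge0$. It is a direct sum of $N$ point evaluations, and the points which occur form its spectrum. For a finite set $G\subset C(X)$ and $\delta>0$, a \emph{$(G,\delta)$-representation} is a unital completely positive map $\varphi:C(X)\to M_N$ with $\|\varphi(fg)-\varphi(f)\varphi(g)\|<\delta$ for $f,g\in G$. We write $\varphi\approx_{F,\ep}\psi$ if there is a unitary $u$ with $\|\varphi(f)-u\psi(f)u^*\|<\ep$ for all $f\in F$. The letters $E,F,G$ always denote finite sets of functions.

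\section{Connective $K$-homology and representations}\label{sec:K}

In this section we compare the two $K$-theoretic conditions of the main theorem. We then draw one consequence for each direction of its proof.

Let $\cube=[0,1]^{\N}$ be the Hilbert cube, in which every compactum embeds. A \emph{prism} is the inverse image of a compact polyhedron in $[0,1]^d$ under the projection $\cube\to[0,1]^d$. Its $K$-groups are finitely generated. Every closed $A\subset\cube$ is the intersection of a decreasing sequence of prism neighborhoods $W_k$, and then $K^*(A)=\varinjlim K^*(W_k)$ and $\Kb(A)=\varinjlim\Kb(W_k)$.

In Segal's model~\cite{Seg77}, the connective $K$-homology of a prism $W$ is built from the matrix representations of $C(W)$. We need only degree zero. The group $k_0(W)$ is free abelian on the components of $W$, and its image in $K_0(W)=KK(C(W),\C)$ is generated by the point evaluations. We call the elements of this image \emph{point classes}. The universal coefficient theorem~\cite{RS87} gives a natural exact sequence
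\begin{equation}\label{eq:uct}
0\to\Hom(\Tor K^1(W),\Q/\Z)\to K_0(W)\to\Hom(K^0(W),\Z)\to0 .
\end{equation}
Since $K^0(W)=H^0(W;\Z)\oplus\Kb(W)$, the point classes are mapped isomorphically onto the homomorphisms which vanish on $\Kb(W)$.

\begin{defn}
A compactum $A$ is \emph{unobstructed} if $\Kb(A)$ is a torsion group and $K^1(A)$ is torsion-free.
\end{defn}

\begin{prp}\label{prp:conn}
A closed set $A\subset\cube$ is unobstructed if and only if each prism neighborhood $W$ of $A$ contains a prism neighborhood $W'$ such that the image of $K_0(W')\to K_0(W)$ consists of point classes.
\end{prp}

\begin{proof}
Let $A$ be unobstructed. By finite generation there are prism neighborhoods $W'\subset W_1\subset W$ such that $\Tor K^1(W)\to K^1(W_1)$ is zero and $\Kb(W_1)\to K^0(W')$ has torsion image. The image in $K_0(W_1)$ of a class in $K_0(W')$ vanishes on $\Kb(W_1)$. Hence it is the sum of a point class and an element of $\Hom(\Tor K^1(W_1),\Q/\Z)$. The second summand maps to zero in $K_0(W)$.

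Conversely, suppose that $x\in\Kb(A)$ has infinite order. It comes from an element of some $\Kb(W)$, whose restriction to each smaller $W'$ has infinite order. By \eqref{eq:uct} some class in $K_0(W')$ pairs nontrivially with it, and the image of this class in $K_0(W)$ is not a point class.

Suppose next that $0\ne y\in\Tor K^1(A)$. It comes from an element of some $\Tor K^1(W)$, whose restriction to each smaller $W'$ is nonzero. Take a character of $\Tor K^1(W')$ which does not vanish on this restriction. Its image in $K_0(W)$ is a nonzero element of the left hand group in \eqref{eq:uct}, so it is not a point class.
\end{proof}

We will use the following part of Theorem A of \cite{Dad95}.

\begin{thm}[D\u ad\u arlat]\label{thm:dad}
Let $W$ be a compactum, $B$ a separable unital $C^*$-algebra, and $\varphi,\theta:C(W)\to B$ unital $*$-homomorphisms with the same class in $KK(C(W),B)$. For all $F$ and $\ep>0$ there are an integer $l$, a unital $*$-homomorphism $\sigma:C(W)\to M_l(B)$ with finite dimensional range, and a unitary $u\in M_{l+1}(B)$ such that
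\[
\|\varphi(f)\oplus\sigma(f)-u(\theta(f)\oplus\sigma(f))u^*\|<\ep\qquad(f\in F).
\]
\end{thm}

\begin{lem}\label{lem:key}
Let $A$ be unobstructed, and let $B$ be a unital $C^*$-algebra such that $K_1(B)=0$ and $K_0(B)$ is torsion-free. Let $\varphi:C(A)\to B$ be a unital $*$-homomorphism. For all $F$ and $\ep>0$ there are unital $*$-homomorphisms $\sigma:C(A)\to M_l(B)$ and $\psi:C(A)\to M_{l+1}(B)$, both with finite dimensional range, such that $\|\varphi(f)\oplus\sigma(f)-\psi(f)\|<\ep$ for $f\in F$.
\end{lem}

\begin{proof}
By continuity of $K$-theory, the range of $\varphi$ lies in a separable subalgebra of $B$ satisfying the same two hypotheses. So we may assume that $B$ is separable.

Embed $A$ in $\cube$ and extend the functions in $F$ to $\cube$. Take a prism neighborhood $W$ so small that for each $w\in W$ there is $a\in A$ with $|f(w)-f(a)|<\ep/3$ for all $f\in F$. Take a prism neighborhood $W_1\subset W$ such that $\Tor K^1(W)\to K^1(W_1)$ is zero. In each component $C$ of $W_1$ which meets $A$ choose a point $a_C\in C\cap A$, and put
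\[
\theta(f)=\sum_C f(a_C)\,\varphi(1_{C\cap A}),\qquad f\in C(A).
\]

Regard $\varphi$ and $\theta$ as maps on $C(W_1)$. The induced maps $K^0(W_1)\to K_0(B)$ agree on $H^0(W_1;\Z)$. On $\Kb(W_1)$ both vanish, because they factor through the torsion group $\Kb(A)$. As $K_1(B)=0$, the universal coefficient theorem shows that $[\varphi]-[\theta]$ lies in $\Ext(K^1(W_1),K_0(B))$. Its image in
\[
\Ext(K^1(W),K_0(B))\cong\Ext(\Tor K^1(W),K_0(B))
\]
is zero by the choice of $W_1$. Therefore $[\varphi]=[\theta]$ in $KK(C(W),B)$.

Apply Theorem~\ref{thm:dad} with $\ep/3$. The resulting $\sigma$ has the form $\sum_s f(w_s)p_s$ with $w_s\in W$ and orthogonal projections $p_s$. Replace each $w_s$ by a point of $A$ as above, and put $\psi=u(\theta\oplus\sigma)u^*$.
\end{proof}

For the other direction we describe $K_0(W)$ by Cuntz's quasihomomorphisms~\cite{Cun83}, which serve in \cite{Kub14} to compare two lifts. Two unital representations $\rho,\rho'$ of $C(W)$ on a separable Hilbert space which agree modulo the compact operators $\mathbb K$ define a class $[\rho,\rho']\in K_0(W)$, and $[\rho,\rho']+[\rho',\rho'']=[\rho,\rho'']$. Every class which vanishes on $[1]\in K^0(W)$ has this form, since an essentially unitary operator of index zero is a compact perturbation of a unitary. The next lemma says that the topology of $K_0(W)$ is discrete. This is known~\cite{Dad05}, and we include the short argument.

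\begin{lem}\label{lem:discrete}
For a prism $W$ there are $F\subset C(W)$ and $\ep>0$ such that $[\rho,\rho']=0$ for each such pair with $\|\rho(f)-\rho'(f)\|<\ep$ for all $f\in F$.
\end{lem}

\begin{proof}
Let $n\ge2$ annihilate $\Tor K^1(W)$. A class in $K_0(W)$ is zero if it pairs trivially with $K^0(W)$ and with $K^0(W;\Z/n)$. Indeed, the first condition makes it a character of $\Tor K^1(W)$. The second pairing is then, up to sign, the composition of this character with the Bockstein map, whose image is $\Tor K^1(W)$.

The two groups are $K_0(C(W)\otimes D)$ with $D=\C$ and with $D$ the Cuntz algebra $\mathcal O_{n+1}$. They are generated by the classes of finitely many projections $p$. Consider the extension $\mathcal E=\{(f,T): T-\rho(f)\in\mathbb K\}$ of $C(W)$ by $\mathbb K$, which is split both by $\rho$ and by $\rho'$. The pairing of $[\rho,\rho']$ with $[p]$ is the difference of the two images of $[p]$, taken in $K_0(\mathbb K\otimes D)\subset K_0(\mathcal E\otimes D)$. Approximating each $p$ in the algebraic tensor product, we find $F$ and $\ep$ which force the two images of $p$ to be at distance less than $1$. The pairings then vanish.
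\end{proof}

\section{The stability theorem}\label{sec:main}

We now state the main theorem and prove the necessity of its condition. Sufficiency is then obtained from two propositions. One adds a representation of controlled size to an approximate representation, and the other splits a larger one off.

\subsection{The statement and the obstruction}

By the Choi--Effros lifting theorem and a diagonal argument, matricial stability has the following standard reformulation (compare \cite[Section 2.1]{ES23}): for all $F\subset C(X)$ and $\ep>0$ there are $G$ and $\delta>0$ such that every $(G,\delta)$-representation $\varphi$ satisfies $\varphi\approx_{F,\ep}\pi$ for some matrix representation $\pi$.

\begin{thm}\label{thm:main}
For a compact set $X\subset\cube$ the following are equivalent.
\begin{enumerate}
\item $X$ is matricially stable.
\item Every closed subset of $X$ is unobstructed.
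\item For every closed $A\subset X$, each prism neighborhood $W$ of $A$ contains a prism neighborhood $W'$ such that the image of $K_0(W')\to K_0(W)$ lies in the image of $k_0(W)\to K_0(W)$.
\end{enumerate}
\end{thm}

Conditions (2) and (3) are equivalent by Proposition~\ref{prp:conn}. Both remaining implications use an elementary estimate.

\begin{lem}\label{lem:corner}
Let $\Phi:C(X)\to B$ be a unital $*$-homomorphism, $e\in B$ a projection and $\psi:C(X)\to(1-e)B(1-e)$ a $*$-homomorphism. Suppose that $E=E^*$ and that $\|(1-e)\Phi(f)-\psi(f)\|<\eta$ for $f\in E$. Then for $f,g\in E$
\[
\|\Phi(f)-e\Phi(f)e-\psi(f)\|<2\eta,\qquad
\|e\Phi(fg)e-e\Phi(f)e\Phi(g)e\|<\eta^2 .
\]
\end{lem}

\begin{proof}
Each of $(1-e)\Phi(f)e$, $e\Phi(f)(1-e)$ and $(1-e)\Phi(f)(1-e)-\psi(f)$ has norm less than $\eta$, and so has the sum of the first two. The second expression in the statement equals $e\Phi(f)(1-e)\Phi(g)e$.
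\end{proof}

\begin{proof}[Proof of (1)$\Rightarrow$(3)]
Suppose that (3) fails for $A$ and $W$. Then there are prism neighborhoods $W_k\subset W$ decreasing to $A$, and classes $\alpha_k\in K_0(W_k)$ whose images $\beta_k\in K_0(W)$ are not point classes. Let $F$ and $\ep$ be given by Lemma~\ref{lem:discrete} for $W$.

After subtracting a point class we have $\alpha_k=[\rho_k,\rho_k']$. Add to both representations a faithful representation of $C(W_k)$ of infinite multiplicity. By Voiculescu's theorem~\cite{Voi76} there is then a representation $\tau_k$ of $C(W_k)$, diagonal in some orthonormal basis, which agrees with $\rho'_k$ modulo $\mathbb K$ and is within $\ep$ of it on $F$. Thus $\beta_k=[\rho_k,\tau_k]$ in $K_0(W)$.

Regard all these maps as defined on $C(\cube)$. Since $\rho_k-\tau_k$ takes compact values, there are diagonal projections $e_k\neq0$ of finite rank such that
\[
\|(1-e_k)(\rho_k(f)-\tau_k(f))\|\to0\qquad(f\in C(\cube)).
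\]
By Lemma~\ref{lem:corner} the maps $\varphi_k=e_k\rho_k(\cdot)e_k$ are asymptotically multiplicative, and $\rho_k-(\varphi_k\oplus(1-e_k)\tau_k)\to0$ pointwise in norm. Moreover $\limsup\|\varphi_k(f)\|\le\sup_A|f|$. So $(\varphi_k)$ defines a $*$-homomorphism from $C(A)$, and hence from $C(X)$, to $\prod M_{N_k}/\bigoplus M_{N_k}$.

By (1) there are matrix representations $\pi_k$ of $C(X)$ with $\pi_k-\varphi_k\to0$ pointwise on $C(\cube)$. Applying this to the distance function from $A$, we see that the spectrum of $\pi_k$ lies in $W$ for large $k$. For large $k$, therefore, $\rho_k$ and $\pi_k\oplus(1-e_k)\tau_k$ are representations of $C(W)$ which agree modulo $\mathbb K$ and are within $\ep$ on $F$. Consequently
\[
\beta_k=[\pi_k\oplus(1-e_k)\tau_k,\ \tau_k]=[\pi_k]-[e_k\tau_k].
\]
This is a point class, which is a contradiction.
\end{proof}

\subsection{Ranks in an ultraproduct}

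Fix a free ultrafilter $\omega$ on $\N$. The phrase ``for most $k$'' means for all $k$ in some member of $\omega$. Given positive integers $N_k$, let
\[
\ult=\prod M_{N_k}\Big/\{(b_k):\lim\nolimits_\omega\|b_k\|=0\}.
\]
Each $M_l(\ult)$ is an algebra of the same kind. Let $\N_\omega$ be the set of sequences $n=(n_k)$ of nonnegative integers, modulo equality for most $k$. It is a totally ordered semigroup.

A projection $p\in\ult$ is represented by projections $p_k$, and their ranks define $\rk p\in\N_\omega$. For any $b\in\ult$ we write $\rk b\le n$ if $b$ is represented by matrices $b_k$ of rank at most $n_k$. Equivalently, the $(n_k+1)$-st singular values of any representing sequence tend to zero along $\omega$. This condition is closed in $b$, subadditive, and preserved by multiplication by elements of $\ult$. For projections it is consistent with the previous notation. We denote by $I_n$ the closure of the ideal
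\[
\{b\in\ult:\ \rk b\le cn\text{ for some }c\in\N\}.
\]

\begin{lem}\label{lem:ultra}
Let $I$ be a proper closed ideal of $\ult$ and $B=\ult/I$. Then $K_1(B)=0$ and $K_0(B)$ is torsion-free. Every finite family of orthogonal projections with sum $1$ in $M_l(B)$ lifts to such a family in $\prod M_{lN_k}$.
\end{lem}

\begin{proof}
The algebra $\prod M_{lN_k}$ has real rank zero, which gives the last assertion~\cite{BP91}. Every element $b$ of $M_l(\ult)$, and hence of $M_l(B)$, can be written as $e^{ih}|b|$ with $h$ self-adjoint. It follows that $K_1(B)=0$ and that $B$ is stably finite. So $K_0(B)$ is an ordered group. Any two projections in $M_l(\ult)$ are comparable, and projections lift, so the order is total. A totally ordered group is torsion-free.
\end{proof}

\subsection{Stabilization along a chain}

In the next proposition the constant $m$ does not depend on the integers $n_j$, whose ratios are arbitrary.

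\begin{prp}\label{prp:chain}
Let $A_1\subset\dots\subset A_r$ be unobstructed closed subsets of a compactum $X$. For all $F\subset C(X)$ and $\ep>0$ there are $G\subset C(X)$, $\delta>0$ and $m\in\N$ with the following property.

Let $n_1,\dots,n_r\ge0$ be integers, put $n_{r+1}=0$, and let $\varphi:C(X)\to M_N$ be a $(G,\delta)$-representation such that
\begin{enumerate}
\item[(a)] $N\le n_1$;
\item[(b)] if $f\in G$ vanishes on $A_j$, then $\varphi(f)$ is within $\delta$ of a matrix of rank at most $n_{j+1}$.
\end{enumerate}
Then there are matrix representations $\sigma_j$, with spectrum in $A_j$ and of dimension at most $mn_j$, and a matrix representation $\pi$ such that
\[
\varphi\oplus\sigma_1\oplus\dots\oplus\sigma_r\approx_{F,\ep}\pi .
\]
\end{prp}

\begin{proof}
We use induction on $r$. For $r=0$ we have $N=0$ and there is nothing to prove. Let $r\ge1$, and let $G',\delta',m'$ be given by the induction hypothesis for $A_2\subset\dots\subset A_r$, $F$ and $\ep/2$. Fix $E=E^*$ containing $F\cup G'$, and $\eta>0$ with $2\eta<\ep/2$ and $\eta^2<\delta'$.

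Take increasing finite sets $G_k$ whose union is dense in $C(X)$ and has dense intersection with each $C_0(X\setminus A_j)$. Suppose that the property fails for each triple $(G_k,1/k,k)$, and let $\varphi_k:C(X)\to M_{N_k}$ and $n_{1,k},\dots,n_{r,k}$ be counterexamples. They define a unital $*$-homomorphism $\varphi:C(X)\to\ult$ and elements $n_j\in\N_\omega$ such that
\begin{equation}\label{eq:rank}
\rk\varphi(f)\le n_{j+1}\qquad(f\in C_0(X\setminus A_j)).
\end{equation}

We claim that there exist
\begin{itemize}
\item a unital $*$-homomorphism $\sigma:C(A_1)\to M_l(\ult)$ with finite dimensional range, for some $l\ge0$,
\item a projection $e\in M_{l+1}(\ult)$ with $\rk e\le cn_2$, for some integer $c\ge1$,
\item a $*$-homomorphism $\psi:C(A_1)\to M_{l+1}(\ult)$ with finite dimensional range and $\psi(1)=1-e$,
\end{itemize}
such that $\Phi=\varphi\oplus\sigma$ satisfies $\|(1-e)\Phi(f)-\psi(f)\|<\eta$ for $f\in E$.

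Put $I=I_{n_2}$. If $I=\ult$, then $\rk 1\le cn_2$ for some $c$, and we take $l=0$, $e=1$ and $\psi=0$. Otherwise, by \eqref{eq:rank}, $\varphi$ induces a unital $*$-homomorphism $C(A_1)\to\ult/I$. By Lemma~\ref{lem:ultra} we can apply Lemma~\ref{lem:key} to it and lift the two resulting maps. We obtain $\sigma$ and a unital map $\psi_0(f)=\sum_sf(a_s)p_s$, with $a_s\in A_1$ and orthogonal projections $p_s$, such that for $f\in E$
\[
\|\Phi(f)-\psi_0(f)-b_f\|<\eta,\qquad \rk b_f\le c_0n_2 ,
\]
for some elements $b_f$ and some $c_0\in\N$. Represent the $p_s$ by orthogonal projections $p_{s,k}$ with sum $1$, and the $b_f$ by matrices $b_{f,k}$ of rank at most $c_0n_{2,k}$. Let $e_k$ be the projection onto the span of the ranges of all the $p_{s,k}b_{f,k}$. Then $e=(e_k)$ commutes with $\psi_0$, its rank is at most a constant multiple of $n_2$, and $(1-e)b_f=0$. So $\psi=(1-e)\psi_0$ proves the claim.

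Represent $e$ by projections $e_k$, and represent $\sigma$ and $\psi$ by matrix representations $\sigma_{1,k}$ and $\psi_k$ with spectrum in $A_1$, where $\psi_k$ acts on the range of $1-e_k$. Let $\varphi'_k$ be the compression of $\varphi_k\oplus\sigma_{1,k}$ to the range of $e_k$. By Lemma~\ref{lem:corner}, for most $k$ it is a $(G',\delta')$-representation of dimension at most $cn_{2,k}$, and
\[
\varphi_k\oplus\sigma_{1,k}\approx_{F,\ep/2}\varphi'_k\oplus\psi_k .
\]
If $f\in G'$ vanishes on $A_j$ with $j\ge2$, then $\sigma_{1,k}(f)=0$. By \eqref{eq:rank}, $\varphi_k'(f)$ is therefore within $\delta'$ of a matrix of rank at most $n_{j+1,k}$ for most $k$.

Thus the induction hypothesis applies to $\varphi'_k$ and the integers $cn_{2,k},n_{3,k},\dots,n_{r,k}$. It gives $\sigma_{2,k},\dots,\sigma_{r,k}$ and $\pi_k$ such that
\[
\varphi_k\oplus\sigma_{1,k}\oplus\dots\oplus\sigma_{r,k}\approx_{F,\ep}\pi_k\oplus\psi_k .
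\]
Here $\dim\sigma_{1,k}=lN_k\le ln_{1,k}$, and $\dim\sigma_{j,k}\le cm'n_{j,k}$ for $j\ge2$. For most $k$ we also have $k\ge\max(l,cm')$. This contradicts the choice of $\varphi_k$.
\end{proof}

\subsection{Splitting off point evaluations}

Let $\varphi:C(X)\to\ult$ be a unital $*$-homomorphism, and fix a metric $d$ on $X$. For an open set $O$ let $\ult(O)$ be the hereditary subalgebra generated by $\varphi(C_0(O))$. Disjoint open sets give orthogonal subalgebras. For a projection $p$ we write $p\prec O$ if $p\in\ult(O)$, and $O\prec p$ if $p\varphi(f)=\varphi(f)$ for all $f\in C_0(O)$. Clearly $p\prec O\prec q$ implies $p\le q$.

\begin{lem}\label{lem:interp}
\textup{(i)} If $\overline O\subset O'$, there is a projection $p$ with $O\prec p\prec O'$.

\textup{(ii)} If $p\prec O_1\cup\dots\cup O_s$ and $O_j\prec p_j$ for each $j$, then $\rk p\le\sum_j\rk p_j$.
\end{lem}

\begin{proof}
(i) Take $h\in C_c(O')$ with $0\le h\le1$ and $h=1$ on $O$. Represent $\varphi(h)$ by positive contractions, and let $p$ be given by their spectral projections for $[1/2,1]$.

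(ii) Take $f\in C_c(\bigcup O_j)$ with $\|\varphi(f)p-p\|<1$, and write $f=\sum f_j$ with $f_j\in C_c(O_j)$. Then $\varphi(f)=\sum p_j\varphi(f_j)$ has rank at most $\sum\rk p_j$. Hence so has $p$.
\end{proof}

The following proposition holds for every compactum $X$.

\begin{prp}\label{prp:split}
Let $U_1,\dots,U_r$ be nonempty open sets covering $X$, and let $V_i\supset\overline{U_i}$ be open. For all $E\subset C(X)$, $\eta>0$ and $\Lambda\in\N$ there are points $y_1,\dots,y_\nu\in X$, orthogonal projections $e_1,\dots,e_\nu\in\ult$ and $n_1,\dots,n_r\in\N_\omega$ such that, with $e=1-\sum_a e_a$,
\begin{enumerate}
\item $\|(1-e)\varphi(f)-\sum_af(y_a)e_a\|<\eta$ for $f\in E$;
\item $\rk(e\varphi(f))\le n_i$ for $f\in C_0(U_i)$;
\item $\sum_{y_a\in V_i}\rk e_a\ge\Lambda n_i$ for each $i$.
\end{enumerate}
\end{prp}

\begin{proof}
Write $U_i^t$ for the open $t$-neighborhood of $U_i$. Choose $s>0$ such that $U_i^{6s}\subset V_i$ for all $i$, and such that $|f(x)-f(y)|\le\eta/2$ for $f\in E$ and $d(x,y)\le2s$. Choose $y_1,\dots,y_\nu$ whose open $s$-balls cover $X$. Choose projections with
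\[
U_i\prec q_i\prec U_i^s,\qquad U_i^{2s}\prec q_i'\prec U_i^{3s}.
\]

Call $i$ \emph{tame} if $\rk q_i'\le c\rk q_i$ for some integer $c\ge1$, and fix one $c$ which serves for all tame $i$. If $i$ is not tame, there is a point $x_i\in\overline{U_i^{3s}}$ such that
\begin{equation}\label{eq:heavy}
x_i\in O\prec p\quad\Longrightarrow\quad\rk p\ge\Lambda\rk q_i .
\end{equation}
Otherwise finitely many sets $O$ violating \eqref{eq:heavy} would cover $\overline{U_i^{3s}}$, and $i$ would be tame by Lemma~\ref{lem:interp}(ii).

We next choose thin shells along which to cut. Put $\mu=\nu c(\Lambda+1)$. Take a set $T\subset(s,2s)$ of $r\mu+1$ numbers, and $w>0$ such that the intervals $(t-3w,t+3w)$, $t\in T$, are disjoint. Put $S_a(t,u)=\{x:|d(x,y_a)-t|<u\}$, and choose projections
\[
S_a(t,2w)\cap U_i^s\ \prec\ p_{a,t,i}\ \prec\ S_a(t,3w)\cap U_i^{2s}.
\]
For fixed $a$ and $i$ these are orthogonal subprojections of $q_i'$. So fewer than $\mu$ values of $t$ satisfy $\mu\rk p_{a,t,i}>\rk q_i'$. Also, for fixed $a$, a given point lies in $S_a(t,2w)$ for at most one $t$. Hence for each $a$ there is $t_a\in T$ such that
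\[
\mu\rk p_{a,t_a,i}\le\rk q_i'\ \text{ for tame }i,\qquad x_i\notin S_a(t_a,2w)\ \text{ for the other }i .
\]

For $u\ge0$ define open sets
\[
Z_a(u)=\{x:\ d(x,y_a)<t_a-u,\ \ d(x,y_b)>t_b+u\text{ for all }b<a\}.
\]
The sets $Z_a(0)$ are disjoint, and $Z_a(0)$ lies in the $2s$-ball about $y_a$. A point $x$ outside all the shells $S_a(t_a,2w)$ lies in $Z_a(w)$, where $a$ is the first index with $d(x,y_a)<t_a$. Note also that $y_a\in V_i$ whenever $Z_a(0)$ meets $\overline{U_i^{3s}}$.

Choose projections $Z_a(w)\prec e_a\prec Z_a(0)$. For $f\in E$ the element $e_a\varphi(f)-f(y_a)e_a$ lies in $\ult(Z_a(0))$ and has norm at most $\eta/2$. These subalgebras are orthogonal, so (1) holds.

If $i$ is not tame, put $n_i=\rk q_i$. Then (2) follows from $U_i\prec q_i$. The point $x_i$ lies in some $Z_a(w)$, so (3) follows from \eqref{eq:heavy}.

If $i$ is tame, put $n_i=\sum_a\rk p_{a,t_a,i}$. Then $\mu n_i\le\nu c\rk q_i$, that is, $(\Lambda+1)n_i\le\rk q_i$. The set $U_i^s$ is covered by the sets $S_a(t_a,2w)\cap U_i^s$ together with those $Z_a(w)$ which meet it. Decompose $f\in C_0(U_i)$ by a partition of unity for this cover. Since $e$ annihilates $\varphi(C_0(Z_a(w)))$, we get (2). Lemma~\ref{lem:interp}(ii), applied to the same cover, gives
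\[
(\Lambda+1)n_i\le\rk q_i\le n_i+\sum_{y_a\in V_i}\rk e_a ,
\]
which is (3).
\end{proof}

We can now complete the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of (2)$\Rightarrow$(1)]
Let $F\subset C(X)$ and $\ep>0$. Choose $U_1,\dots,U_r$ and $V_1,\dots,V_r$ as in Proposition~\ref{prp:split}, such that each $f\in F$ has oscillation less than $\ep$ on each $V_i$. Every ordering $i_1,\dots,i_r$ of the indices gives a chain of unobstructed sets $\overline{U_{i_1}}\cup\dots\cup\overline{U_{i_j}}$. There are finitely many such chains, so a single triple $(G,\delta,m)$ satisfies Proposition~\ref{prp:chain} for all of them.

Take increasing finite sets $G_k$ with dense union. Suppose that for each $k$ there is a $(G_k,1/k)$-representation $\varphi_k$ such that $\varphi_k\approx_{F,3\ep}\pi$ holds for no matrix representation $\pi$. It suffices to derive a contradiction.

Apply Proposition~\ref{prp:split} to the induced map $\varphi:C(X)\to\ult$, with
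\[
E=E^*\supset F\cup G,\qquad 2\eta<\ep,\qquad\eta^2<\delta,\qquad\Lambda=mr^3 .
\]
Renumber the cover so that $n_1\ge\dots\ge n_r$. Put $n_{r+1}=0$, $A_0=\emptyset$ and $A_j=\overline{U_1}\cup\dots\cup\overline{U_j}$. By a partition of unity, a function $f$ vanishing on $A_j$ is a sum of elements of $C_0(U_i)$ with $i>j$. Hence $\rk(e\varphi(f)e)\le rn_{j+1}$. For $j=0$ this gives $\rk e\le rn_1$.

Represent the $e_a$ by orthogonal projections $e_{a,k}$, and put $\rho_k(f)=\sum_af(y_a)e_{a,k}$. Let $\varphi_k'$ be the compression of $\varphi_k$ to the range of $1-\sum_ae_{a,k}$. By Lemma~\ref{lem:corner} and the preceding paragraph, the following hold for most $k$.
\begin{itemize}
\item $\varphi_k\approx_{F,\ep}\varphi_k'\oplus\rho_k$.
\item $\varphi'_k$ satisfies the hypotheses of Proposition~\ref{prp:chain} with the integers $rn_{1,k}\ge\dots\ge rn_{r,k}$.
\item For each $i$, $\rho_k$ contains at least $mr^3n_{i,k}$ evaluations at points of $V_i$, counted with multiplicity.
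\end{itemize}

Fix such a $k$. Proposition~\ref{prp:chain} gives $\sigma=\sigma_1\oplus\dots\oplus\sigma_r$ and $\pi$ with $\varphi_k'\oplus\sigma\approx_{F,\ep}\pi$. Assign each point evaluation in $\sigma_j$ to an index $i\le j$ for which the point lies in $\overline{U_i}$. The number assigned to $i$ is at most
\[
\sum_{j\ge i}mrn_{j,k}\le mr^2n_{i,k}.
\]
For $i=r,r-1,\dots,1$ in turn, match the evaluations assigned to $i$ with unused evaluations of $\rho_k$ at points of $V_i$. This is possible, since at most $(r-1)mr^2n_{i,k}$ evaluations have been used before step $i$. Thus $\rho_k\approx_{F,\ep}\sigma\oplus\rho'$ for a matrix representation $\rho'$, and
\[
\varphi_k\approx_{F,\ep}\varphi'_k\oplus\rho_k\approx_{F,\ep}\varphi'_k\oplus\sigma\oplus\rho'\approx_{F,\ep}\pi\oplus\rho' .
\]
This contradicts the choice of $\varphi_k$.
\end{proof}

\section{Applications}\label{sec:app}

Theorem~\ref{thm:main} reduces matricial stability to topology. In this section we work out what it says about dimension.

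\subsection{Finite dimensional spaces}

We recall some facts about the cohomological dimension $\dim_\Gamma X$ of a compactum with coefficients in an abelian group $\Gamma$; see \cite{Dra05}. One has $\dim_\Gamma X\le n$ if and only if $H^j(X,A;\Gamma)=0$ for all $j>n$ and all closed $A$. This holds if and only if every map from a closed subset of $X$ to $K(\Gamma,n)$ extends over $X$. Since null-homotopic maps extend,
\begin{equation}\label{eq:cd}
H^n(A;\Gamma)=0\text{ for all closed }A\subset X\quad\Longrightarrow\quad\dim_\Gamma X\le n .
\end{equation}
If $X$ is finite dimensional, then $\dim X=\dim_\Z X$ by Alexandroff's theorem.

\begin{thm}\label{thm:finite}
For a finite dimensional compactum $X$ the following are equivalent.
\begin{enumerate}
\item $X$ is matricially stable.
\item $H^2(A;\Q)=0$ and $H^2(A;\Q/\Z)=0$ for every closed $A\subset X$.
\item $\dim X\le 3$, $\dim_\Q X\le 2$, $H^2(X;\Q)=0$ and $H^3(X;\Z)=0$.
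\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). By Theorem~\ref{thm:main}, $X$ is unobstructed and (1) passes to closed subsets. So it suffices to treat $A=X$. The Chern character gives $H^2(X;\Q)=0$.

Put $\Gamma=\Q/\Z$. We prove $H^2(X;\Gamma)=0$ by induction on $n=\dim X$, the case $n\le0$ being trivial. By the induction hypothesis and \eqref{eq:cd}, every closed $Z\subset X$ with $\dim Z<n$ satisfies $H^j(Z;\Gamma)=0$ for all $j\ge2$.

Let $x\in H^j(X;\Gamma)$ with $j\ge3$. There is a finite open cover $O_1,\dots,O_s$ of $X$ such that $\dim\partial O_i<n$ and $x$ vanishes on each $\overline{O_i}$. The closed sets $D_i=\overline{O_i}\setminus(O_1\cup\dots\cup O_{i-1})$ cover $X$. The set $D_i\cap(D_1\cup\dots\cup D_{i-1})$ lies in the union of the boundaries, so it has dimension less than $n$ and its $H^{j-1}(\,\cdot\,;\Gamma)$ vanishes. The Mayer--Vietoris sequence shows successively that $x$ vanishes on $D_1\cup\dots\cup D_i$. Hence $H^j(X;\Gamma)=0$ for $j\ge3$.

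The Atiyah--Hirzebruch spectral sequence, which converges because $X$ is finite dimensional, now identifies $H^2(X;\Gamma)$ with the kernel of $K^0(X;\Gamma)\to H^0(X;\Gamma)$. On the other hand there is an exact sequence
\[
0\to K^0(X)\otimes\Gamma\to K^0(X;\Gamma)\to\Tor K^1(X)\to0 .
\]
As $X$ is unobstructed, $\Tor K^1(X)=0$ and $\Kb(X)\otimes\Gamma=0$. Hence $K^0(X;\Gamma)=H^0(X;\Z)\otimes\Gamma=H^0(X;\Gamma)$, and the kernel is zero.

(2)$\Rightarrow$(3). By \eqref{eq:cd} every closed $A$ has $\dim_\Q A\le2$, so $H^3(A;\Q)=0$. The exact sequence
\[
H^2(A;\Q/\Z)\to H^3(A;\Z)\to H^3(A;\Q)
\]
gives $H^3(A;\Z)=0$. Using \eqref{eq:cd} again, we get $\dim X=\dim_\Z X\le3$.

(3)$\Rightarrow$(1). Let $A\subset X$ be closed. Since $H^3(X,A;\Q)=0$ and $H^4(X,A;\Z)=0$, the groups $H^2(A;\Q)$ and $H^3(A;\Z)$ are quotients of the corresponding groups of $X$. So they vanish. Because $\dim A\le3$, we have
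\[
\Kb(A)\cong H^2(A;\Z),\qquad K^1(A)\cong H^1(A;\Z)\oplus H^3(A;\Z).
\]
The first group is torsion. The second equals $H^1(A;\Z)$, which is always torsion-free. Now apply Theorem~\ref{thm:main}.
\end{proof}

If $\dim X\le2$, or if $\dim_\Q X=\dim X<\infty$, condition (3) says that $\dim X\le 2$ and $H^2(X;\Q)=0$. In these cases, which include all polyhedra, we recover the criterion of \cite{ES23}. The next corollary contains Lin's theorem as the case $Y=[0,1]$.

\begin{cor}\label{cor:product}
Let $Y$ be a finite dimensional compactum. Then $Y\times[0,1]$ is matricially stable if and only if $\dim Y\le2$ and $\dim_\Q Y\le1$.
\end{cor}

\begin{proof}
For nonempty $Y$, multiplication by an interval raises both $\dim$ and $\dim_\Q$ by one. The stated bounds also force $H^2(Y;\Q)=0$ and $H^3(Y;\Z)=0$. So the assertion follows from Theorem~\ref{thm:finite}.
\end{proof}

\begin{exmp}\label{ex:pont}
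Start with a triangulated $2$-sphere, replace each triangle by a M\"obius band with the same boundary, subdivide finely, and repeat. The inverse limit is a Pontryagin surface $\Pi$. It has $\dim\Pi=2$ and $\dim_\Q\Pi=1$ (see \cite{Dra05}). Hence $\Pi\times[0,1]$ is a matricially stable compactum of dimension three.
\end{exmp}

\begin{remk}\label{rem:ES}
In \cite{ES23} the bound $\dim X\le2$ is deduced from Theorem 3.7 (in the numbering of the arXiv version). That theorem asserts that if $n<\dim X<\infty$, then some closed subset $A$ has $H^n(A;\Q)\ne0$. It fails for $X=\Pi\times[0,1]$ and $n=2$: here $H^2(X;\Q)=0$ and $H^3(X,A;\Q)=0$, so $H^2(A;\Q)=0$ for every closed $A$. This observation does not depend on Theorem~\ref{thm:main}.

The source of the error is the rational version of Hopf's extension theorem in Section 3.2 of that paper. If $R$ is the M\"obius band, then $H^1(R;\Q)\to H^1(\partial R;\Q)$ is surjective, but a homeomorphism $\partial R\to S^1$ does not extend over $R$.
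\end{remk}

\subsection{An infinite dimensional space}

We construct a compactum which has an essential (that is, not null-homotopic) map to a $3$-connected complex, and whose closed subsets are all unobstructed.

\begin{thm}\label{thm:infinite}
There is an infinite dimensional compactum which is matricially stable.
\end{thm}

Let $P$ be a compact polyhedron homotopy equivalent to the Moore space $S^4\cup_2e^5$. It is $3$-connected, and its homotopy groups are finite $2$-groups. Call a connected space $\Theta$ of CW type \emph{negligible} if the inclusion of the constant maps $P\to\Map(\Theta,P)$ is a weak equivalence. We use three known results.
\begin{itemize}
\item The classifying space of a locally finite discrete group is negligible (Miller~\cite[Theorem A]{Mil84}).
\item If $Z'\to Z$ is a fibration over a CW complex with negligible fibers, then $\Map(Z,P)\to\Map(Z',P)$ is a weak equivalence. This is Zabrodsky's lemma (see \cite[Section 9]{Mil84}); it follows by induction over the cells of $Z$.
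\item The Brauer lift $BGL(\overline{\mathbb F}_3)\to BU$ is an isomorphism on mod $2$ cohomology (Quillen~\cite{Qui71}).
\end{itemize}
Let $\Xi$ be a countable CW complex of the homotopy type of $BSU\times SU\times K(\Q,2)$. The next lemma is close to a general theorem of McGibbon on infinite loop spaces~\cite{McG97}.

\begin{lem}\label{lem:negl}
The loop space $\Omega\Xi\simeq SU\times BU\times K(\Q,1)$ is negligible.
\end{lem}

\begin{proof}
By the Postnikov tower of $P$, a mod $2$ cohomology isomorphism induces a weak equivalence on $\Map(\,\cdot\,,P)$. So the mod $2$ acyclic space $K(\Q,1)$ is negligible. The group $GL(\overline{\mathbb F}_3)$ is locally finite, so $BU$ is negligible by the theorems of Miller and Quillen. The path fibration over $SU$ has fiber $\Omega SU\simeq BU$ and contractible total space, so $SU$ is negligible by Zabrodsky's lemma. Finally, a finite product of negligible spaces is negligible by the exponential law.
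\end{proof}

\begin{lem}\label{lem:kill}
Let $L$ be a compact polyhedron, $g:L\to P$ an essential map, $A\subset L$ a closed subset and $f:A\to\Xi$ a map. Then there are a compact polyhedron $L'$ and a map $q:L'\to L$ such that $gq$ is essential and $fq$ is null-homotopic on $q^{-1}(A)$.
\end{lem}

\begin{proof}
Write $L=N\cup C$, where $N$ and $C$ are subcomplexes of a fine triangulation, $A\cap C=\emptyset$, and $f$ extends over $N$. Put $D=N\cap C$. Let $\widetilde N\to N$ be the pull-back by $f$ of the path fibration of $\Xi$, and $\widetilde D$ its restriction to $D$. Let $Y$ be the double mapping cylinder of $\widetilde N\leftarrow\widetilde D\to C$, with its natural map $\pi:Y\to L$. Then $\pi^{-1}(A)\subset\widetilde N$, so $f\pi$ is null-homotopic on $\pi^{-1}(A)$.

By Lemma~\ref{lem:negl} and Zabrodsky's lemma, $\widetilde N\to N$ and $\widetilde D\to D$ induce weak equivalences on $\Map(\,\cdot\,,P)$. This functor turns homotopy pushouts into homotopy pullbacks. Hence $\Map(L,P)\to\Map(Y,P)$ is a weak equivalence, and $g\pi$ is essential.

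There is a homotopy equivalence $Y'\to Y$ from a countable simplicial complex. Exhaust $Y'$ by finite subcomplexes $Y'_j$. The groups $\pi_1\Map(Y_j',P)$ are finite, so their $\lim^1$ is trivial. By Milnor's exact sequence the essential map $Y'\to P$ is therefore essential on some $Y'_j$. Put $L'=Y'_j$, and let $q$ be the composite $L'\to Y\to L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
We construct an inverse sequence of compact polyhedra $P=L_0\leftarrow L_1\leftarrow\cdots$ in which every composite $L_j\to P$ is essential. A \emph{task} on $L_i$ consists of a subcomplex $A'$ of an iterated barycentric subdivision of $L_i$ and a homotopy class of maps $f':A'\to\Xi$. There are countably many tasks on $L_i$, and we enumerate them as soon as $L_i$ has been constructed.

Fix a surjection $j\mapsto(i(j),t(j))$ from the nonnegative integers onto the pairs of nonnegative integers, with $i(j)\le j$. At step $j$, pull the $t(j)$-th task on $L_{i(j)}$ back to a closed subset of $L_j$, and let $L_{j+1}\to L_j$ be given by Lemma~\ref{lem:kill}.

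Put $X=\varprojlim L_j$, with projections $q_j:X\to L_j$. Since $[X,P]=\varinjlim[L_j,P]$, the map $q_0$ is essential. As $P$ is $3$-connected, it follows that $\dim X\ge4$.

Let $A\subset X$ be closed and let $f:A\to\Xi$ be a map. Since $A=\varprojlim q_i(A)$, the map $f$ is homotopic to $f'q_i$ for some $i$ and some $f':q_i(A)\to\Xi$. The map $f'$ extends over a subcomplex $A'\supset q_i(A)$ of a fine barycentric subdivision of $L_i$. This is a task, so $f$ is null-homotopic. We conclude that
\[
[A,BSU]=0,\qquad[A,SU]=0,\qquad H^2(A;\Q)=0 .
\]
By the first equality $c_1:\Kb(A)\to H^2(A;\Z)$ is injective, and by the third its target is torsion. By the second, $K^1(A)=[A,S^1\times SU]=H^1(A;\Z)$, which is torsion-free.

Thus every closed subset of $X$ is unobstructed, and $X$ is matricially stable by Theorem~\ref{thm:main}. If $X$ were finite dimensional, Theorem~\ref{thm:finite} would give $\dim X\le3$. Hence $\dim X=\infty$.
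\end{proof}

\end{document}
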